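\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fB}{\mathfrak B}
\newcommand{\ep}{\varepsilon}
\newcommand{\bx}{\square}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rat}{rat}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
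\DeclareMathOperator*{\Res}{Res}

\title{Mirror symmetry for twisted quasimaps to linear quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Three-dimensional mirror symmetry predicts that the $K$-theoretic counts of twisted quasimaps from a curve to two mirror quiver varieties agree, once the equivariant and the degree-counting variables are exchanged. We prove this for all mirror pairs of linear quivers $T^\sigma_\rho[SU(N)]$. The genus, the twist, the background fluxes and the weight of the symplectic form are arbitrary, and the identity holds for each torus fixed point separately. We first evaluate the contribution of a fixed point at a solution of the Bethe equations. We then show that the Bethe equations of both varieties reduce to one system of bilinear equations on a product of projective spaces, whose Jacobian computes both handle-gluing operators.
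\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear quivers and their mirrors}

Fix integers
\[
0<r_1\le\dots\le r_n<m,\qquad 0<s_1\le\dots\le s_m<n.
\]
Let $\fB$ be the set of $n\times m$ matrices with entries in $\{0,1\}$ that have $r_i$ ones in row $i$ and $s_j$ zeros in column $j$. We assume $\fB\ne\emptyset$. Put
\[
v_k=\sum_{i\le k}r_i-\sum_j\max(k-s_j,0),\qquad w_k=\#\{j\mid s_j=k\}.
\]
Then $v_k\ge0$, $v_0=v_n=0$, and
\begin{equation}\label{dominant}
v_{k-1}+v_{k+1}+w_k-2v_k=r_{k+1}-r_k\ge0\qquad(0<k<n).
\end{equation}
We write $X$ for the Nakajima variety of the $A_{n-1}$ quiver with dimension vector $v$ and framing $w$. Every linear quiver with positive dimensions satisfying the inequality in \eqref{dominant} arises in this way. These varieties are the resolved Higgs branches of the theories $T^\sigma_\rho[SU(N)]$ of Gaiotto and Witten \cite{GW}.

The \emph{mirror} $X^!$ is obtained by exchanging $(n,r)$ with $(m,s)$, and everything attached to it carries the superscript $!$. There is a bijection
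\[
\fB\to\fB^!,\qquad b\mapsto b^!,\qquad b^!_{ji}=1-b_{ij}.
\]
For example, $r=(k,m-k)$ and $s=(1,\dots,1)$ give $X=T^*\mathrm{Gr}(k,m)$, and the dimension vector of $X^!$ is $(1,2,\dots,k,\dots,k,\dots,2,1)$.

\subsection{Twisted quasimaps and the twisted index}

Take a connected nonsingular complex projective curve $C$ of any genus $g$, a point $o\in C$, and line bundles $L,A_1,\dots,A_m$ on $C$ of degrees $\ell,\mu_1,\dots,\mu_m$. Set $\cW_k=\bigoplus_{s_j=k}A_j$. A \emph{twisted quasimap} to $X$ consists of bundles $\cV_k$ of rank $v_k$ and maps
\[
I\colon\cW_k\to\cV_k\otimes L,\qquad J\colon\cV_k\to\cW_k\otimes L,\qquad \phi^\pm\colon\cV_k\to\cV_{k\pm1}\otimes L.
\]
We require that $[\phi^+,\phi^-]+IJ=0$, and that the image of $I$ generates $\bigoplus\cV_k$ under $\phi^\pm$ at the generic point of $C$.

The moduli space $\mathrm{QM}_d$ of quasimaps with $\deg\cV_k=d_k$ has a perfect obstruction theory \cite{Kim}, \cite[\S4.3]{Ok}. Its virtual tangent class is $R\pi_*\cT$, where $\pi$ is the projection along $C$ and
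\begin{equation}\label{tangent}
\cT=\sum_k L\bigl(\cV_k\cW_k^\vee+\cV_k^\vee\cW_k+\cV_k\cV_{k+1}^\vee+\cV_k^\vee\cV_{k+1}\bigr)-(1+L^2)\sum_k\cV_k\cV_k^\vee .
\end{equation}
A torus $\T$ scales $A_j$ and $L$, with characters $e^{\alpha_j}$ and $t=e^\ep$. We count degrees with the variables $z_k=(-1)^{r_k+r_{k+1}}e^{\zeta_k-\zeta_{k+1}}$. For $\nu\in\Z^n$, the \emph{twisted index} is
\[
Z(\ell,\mu,\nu)=\sum_d z^d\,\chi\Bigl(\mathrm{QM}_d,\ \widehat\cO^{\vir}\otimes\bigotimes_k(\det\cV_k|_o)^{\nu_k-\nu_{k+1}}\Bigr),
\]
where $\widehat\cO^{\vir}=\cO^{\vir}\otimes K_{\vir}^{1/2}$.

These Euler characteristics are defined by localization. Write $[u]=e^{u/2}-e^{-u/2}$, and extend $[\,\cdot\,]$ to a multiplicative characteristic class. A component $\cF$ of the fixed locus contributes the integral over its virtual class of $\widehat A(T^{\vir}_\cF)/[N^{\vir}]$ times the Chern character of the insertion. The set $X^\T$ is indexed by $\fB$, and accordingly $Z=\sum_{b\in\fB}Z_b$; see \S\ref{sec:fixed}.

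\subsection{The mirror conjecture}

The cases $\ell=g-1$ and $\ell=0$ are the $H$-twist and the $C$-twist of the gauge theory, also called the $A$-twist and the $B$-twist. The integers $\mu_j$ and $\nu_i$ are the background fluxes. Mirror symmetry predicts that the $H$-twisted index of $X$ is the $C$-twisted index of $X^!$, with the roles of $\alpha$ and $\zeta$ exchanged.

For linear quivers this was formulated by Closset and Kim \cite[(6.65)]{CK}, in terms of the sums over Bethe vacua of \cite{NS}. Bullimore, Ferrari and Kim \cite{BFK} turned it into a statement about quasimaps, and proved it for cotangent bundles of complete flag varieties in the limit $t\to1$. Further special cases are treated in \cite{CDZ,GJS}. It was suggested in \cite[\S8]{BFK2} that the duality should pair the individual fixed points.

Two neighbouring forms of the duality are known. The correspondence between the Bethe equations of $X$ and $X^!$ is studied in \cite{GK,KZ}, and is a version of the bispectral duality of \cite{MTV}. Mirror symmetry of vertex functions, which count quasimaps from $\mathbb P^1$, is proved in finite type $A$ by Botta and Dinkins \cite{BD}. Our proof uses neither of these results.

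For $X^!$ we take $\zeta$ as the equivariant variables and $\alpha$ as the degree-counting variables, and we keep $\ep$. Let $\mathbf k$ be an algebraic closure of $\C(t)$, and set
\[
R=\mathbf k[[e^{\alpha_j-\alpha_{j+1}},\,e^{\zeta_i-\zeta_{i+1}}\mid j<m,\ i<n]].
\]
A \emph{monomial} will mean a Laurent monomial in the $e^{\alpha_j/2}$ and $e^{\zeta_i/2}$. We shall see that each $Z_b$, and each $Z^!_{b^!}$, expands as a monomial times a unit of $R$.

\begin{theorem}\label{main}
Let $K_{ij}=\mathbf 1_{i\le s_j}+\mathbf 1_{j\le r_i}-1$. For all $g,\ell,\mu,\nu$ and all $b\in\fB$,
\begin{equation}\label{mirror}
Z_b(\ell,\mu,\nu)=\pm\exp\Bigl(\sum_{i,j}K_{ij}(\zeta_i\mu_j+\nu_i\alpha_j)\Bigr)\,Z^!_{b^!}(g-1-\ell,-\nu,-\mu),
\end{equation}
and the sign does not depend on $b$. The sums $Z$ and $Z^!$ are expansions of rational functions, and they satisfy the same identity.
\end{theorem}

For $\mu=\nu=0$ and $\ell=g-1$ this is the conjecture, for every linear mirror pair and with no specialization of $t$. Remark \ref{conventions} compares conventions.

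\subsection{Contents of the paper}

In Section \ref{sec:integration} we write the integrals over the fixed loci as iterated residues and sum them over all degrees. The outcome is Theorem \ref{bethe}, which evaluates $Z_b$ at a solution of the Bethe equations. The leading term of $Z_b$ is found in Lemma \ref{leading}.

Section \ref{sec:bilinear} contains the main new step. We introduce a system of $nm$ bilinear equations which is the same for $X$ and $X^!$, and in Theorem \ref{jacobian} we express its Jacobian through the handle-gluing operator of $X$.

In Section \ref{sec:mirror} we count the solutions of this system, compare the two expressions for its Jacobian, and prove Theorem \ref{main}.

\section{Equivariant integration on the quasimap spaces}\label{sec:integration}

\subsection{The fixed loci}\label{sec:fixed}

A \emph{box} is a triple $\bx=(j,c,c')$ with $1\le j\le m$ and $c,c'\ge0$. Its vertex and its weight are
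\[
k(\bx)=s_j+c-c',\qquad x^0_\bx=\alpha_j-(1+c+c')\ep .
\]
Boxes with the same $j$ are partially ordered coordinatewise.

At a fixed quasimap the $\cV_k$ split into weight spaces. By stability every weight has the form $\alpha_j-a\ep$ with $a\ge1$. Hence $J=0$ and the maps $\phi^\pm$ commute. So $\bigoplus\cV_k$ is generically a sum of $m$ quotients of a polynomial ring in $\phi^\pm$ by monomial ideals. We obtain $m$ Young diagrams, with $v_k$ boxes in total at the vertex $k$.

Put $\hat b_{ij}=\mathbf 1_{i>s_j}$. Recording the boundary of each diagram as a column of zeros and ones identifies these tuples of diagrams with $\fB$: the $j$-th diagram has
\begin{equation}\label{boxes}
\sum_{i\le k}(b_{ij}-\hat b_{ij})
\end{equation}
boxes at the vertex $k$. The weight space of $\bx$ is $\cV_\bx=A_j\otimes L^{-1-c-c'}(D_\bx)$, where the $D_\bx$ are effective divisors that increase with $\bx$. The same description holds in families. We fix $b$, and $Z_b$ denotes the contribution of the corresponding fixed loci.

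Once the degrees $d_\bx=\deg\cV_\bx$ are chosen, the fixed locus $\cF$ is a product of double nested Hilbert schemes. We recall Monavari's presentation of it \cite{Mo}. Start from a product of symmetric powers of $C$. It has one factor for the divisor of each corner box $(j,0,0)$, and one for $D_{\bx'}-D_\bx$ for each adjacent pair $\bx<\bx'$. For each $2\times2$ square of boxes, the two ways around the square give two maps to one symmetric power, and $\cF$ is the locus where these agree.

The refined pull-back of the diagonals is a virtual class on $\cF$. Its virtual tangent class is $T'-\sum_\bx R\pi_*\cO$, where
\[
T'=\sum_{\text{corners}}R\pi_*\cO(D_\bx)+\sum_{\text{adjacent}}R\pi_*\cO(D_{\bx'}-D_\bx)-\sum_{\text{squares}}R\pi_*\cO(D_{\bx'}-D_\bx).
\]
In the last sum, $\bx$ and $\bx'$ are the smallest and the largest box of the square. This tangent class is the fixed part of $R\pi_*\cT$. By Siebert's formula \cite{Si}, the virtual class of a projective scheme depends only on the scheme and on the $K$-class of the obstruction theory. So we have described the virtual class that occurs in the localization formula.

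\subsection{The residue formula}

Introduce variables $x_\bx=x^0_\bx+\xi_\bx$, and let $\bar x_k$ be the sum of those at the vertex $k$. Substituting $\cV_\bx=e^{x_\bx}$, $A_j=e^{\alpha_j}$ and $L=e^\ep$ in \eqref{tangent} gives $\cT=\sum_\omega a_\omega e^\omega$, where the $\omega$ are linear forms.

The \emph{arrow weights} are $\ep\pm(x_\bx-\alpha_j)$ for $k(\bx)=s_j$, and $\ep\pm(x_\bx-x_{\bx'})$ for $k(\bx')=k(\bx)+1$. They have $a_\omega=1$. The remaining weights are $x_\bx-x_{\bx'}$ and $2\ep+x_\bx-x_{\bx'}$ for $k(\bx)=k(\bx')$.

For $y$ one of $x_\bx,\alpha_j,\ep$, define
\[
\Pi_y=\prod_{\omega\ne0}[\omega]^{-a_\omega\,\partial\omega/\partial y}.
\]
Further, put $\Pi_{\zeta_i}=e^{\bar x_i-\bar x_{i-1}}$ and
\[
B_\bx=z_{k(\bx)}\Pi_{x_\bx},\qquad M_{\bx\bx'}=-\frac{\partial\log B_\bx}{\partial x_{\bx'}},\qquad H=\det M\prod_{\omega\ne0}[\omega]^{a_\omega}.
\]
The \emph{Bethe equations} are $B_\bx=1$, and $H$ is the \emph{handle-gluing operator}. Finally, set
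\[
\Psi=H^{g-1}\,\Pi_\ep^{\ell}\,\prod_j\Pi_{\alpha_j}^{\mu_j}\prod_i\Pi_{\zeta_i}^{\nu_i}.
\]

The only nonzero weights that vanish at $x=x^0$ are those of $T'$. They equal $\xi_\bx$ for a corner, or $\xi_{\bx'}-\xi_\bx$ with $\bx<\bx'$. We expand all functions in the $\xi_\bx$ and in the ratios $\xi_\bx/\xi_{\bx'}$ with $\bx<\bx'$, and write $\Res_\xi$ for the coefficient of $\prod\xi_\bx^{-1}$.

\begin{proposition}\label{residue}
For arbitrary integers $d_\bx$, the contribution of $\cF$ to $Z_b$ is
\[
\Res_\xi\ \Psi\,\det M\prod_\bx B_\bx^{d_\bx}.
\]
In particular, this residue vanishes if $\cF$ is empty.
\end{proposition}

\begin{proof}
Interpret $\xi_\bx$ as $c_1(\cO(D_\bx)|_o)$. Let $P$ be the product of the Picard varieties containing the $\cO(D_\bx)$, with Poincar\'e bundles normalized at $o$. We claim that
\begin{equation}\label{tower}
\int_{[\cF]^{\vir}}f=\Res_\xi\int_P\frac{f}{e(T')}\qquad\text{for all }f\in H^*(P)[[\xi]],
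\end{equation}
where $e(T')$ is expanded as above.

We use induction on the number of boxes. Remove a maximal box, with divisor $D$ and variable $\xi$, and let $\cF'$ be the locus defined by the other boxes. Suppose that the removed box has two predecessors, with divisors $D_1$ and $D_2$, and let $D_0$ be the divisor of their common predecessor. Then $\cF\subset\cF'\times C^{(\deg D)}$ is cut out successively by the tautological sections of the vector bundles
\[
\pi_*\cO_{D_1}(D)\qquad\text{and}\qquad\pi_*\cO_{D_2-D_0}(D-D_0).
\]
The first section cuts out $\cF'\times C^{(\deg D-\deg D_1)}$. The second defines the regular embedding of $\cF'\times C^{(\deg D-\deg D_2)}$ in $\cF'\times C^{(\deg D-\deg D_0)}$. Since refined pull-backs commute, $[\cF]^{\vir}$ pushes forward to the product of the two Euler classes with $[\cF']^{\vir}\times[C^{(\deg D)}]$. If there is one predecessor, only the first bundle occurs, and for a corner neither does. If $D\ge D_1,D_2$ is impossible for degree reasons, the zero locus is empty and this product is zero.

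The push-forward from $C^{(\deg D)}$ to $\Pic^{\deg D}$ is
\[
f\mapsto\Res_{\xi}\,f/e(R\pi_*\cO(D)),
\]
with the expansion taken for large $\xi$. The right side is zero when $\deg D<0$. The two bundles above, minus $R\pi_*\cO(D)$, add up to
\[
R\pi_*\cO(D-D_0)-R\pi_*\cO(D-D_1)-R\pi_*\cO(D-D_2).
\]
These are exactly the terms of $-T'$ that involve $D$, and the other two cases are similar. This proves \eqref{tower}.

We apply \eqref{tower} to the localization integrand. Since $\widehat A(T')=e(T')/[T']$, the class $f/e(T')$ equals $\prod_i\Pi_{\zeta_i}^{\nu_i}\prod_{\omega\neq0}[R\pi_*\mathcal L_\omega]^{-a_\omega}$, where $\mathcal L_\omega$ is the line bundle of weight $\omega$ in $\cT$. By Grothendieck--Riemann--Roch,
\[
\ch R\pi_*\mathcal L_\omega=e^\omega(\chi_\omega-\theta_\omega),\qquad\chi_\omega=\deg\mathcal L_\omega+1-g.
\]
Here $\theta_\omega$ is the pull-back of the theta class under the map to the Jacobian defined by $\mathcal L_\omega$. Therefore
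\[
[R\pi_*\mathcal L_\omega]^{-1}=[\omega]^{-\chi_\omega}\exp\Bigl(\theta_\omega\frac{d\log[\omega]}{d\omega}\Bigr).
\]
Let $\gamma_{\bx,h},\gamma'_{\bx,h}$, $1\le h\le g$, be symplectic bases of $H^1$ of the factors of $P$. Then
\[
\sum_{\omega\neq0} a_\omega\theta_\omega\frac{d\log[\omega]}{d\omega}=\sum_{h=1}^g\sum_{\bx,\bx'}M_{\bx\bx'}\,\gamma_{\bx,h}\,\gamma'_{\bx',h},
\]
and the exponential of this class integrates to $(\det M)^g$. Multiplying by $z^d$ and collecting the powers of $[\omega]$ gives the statement.
\end{proof}

\subsection{The Bethe roots}

For one symmetric power, \eqref{tower} is Zagier's formula \cite[(7.2)]{Th}. Residues of this kind are summed over all degrees and related to Bethe roots in \cite{CHS} for rank $2$ Higgs bundles, and in \cite{Sch} for the double nested Hilbert schemes of local curves. We need the following version, whose shape was predicted in \cite{NS,CK}.

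\begin{definition}
A solution of the Bethe equations is \emph{regular} if $\det M\ne0$, if $[\omega]\ne0$ for every weight $\omega\ne0$, and if $[x_\bx-\alpha_j]\ne0$ for all $\bx$ and $j$.
\end{definition}

\begin{theorem}\label{bethe}
For each $b\in\fB$ there is a regular solution $x(b)=x^0+\xi$, with $\xi_\bx\in R$ vanishing at $z=0$, such that $Z_b=\Psi(x(b))$. At this solution, $H$ and the $\Pi_y$ are monomials times units of $R$.
\end{theorem}

\begin{proof}
Write $R=R_0[[z]]$ and substitute
\[
\xi_\bx=\eta_\bx\prod_{\bx'\ge\bx}z_{k(\bx')}.
\]
All the quantities in which we expand now have positive order in $z$. So, up to monomials, the expansions lie in $A=R_0[\eta^{\pm1}][[z]]$.

For a weight $\omega$ of $T'$ we have $[\omega]=\xi_{\bx'}(1+O(z))$, where $\bx'$ is the larger box involved. Every other $[\omega]$ is a monomial times a unit of $R_0$ times $1+O(z)$, and these monomials cancel in $\Pi_{x_\bx}$. Let $\bx_1,\bx_2$ be the successors of $\bx$, and $\bx_3$ their common successor. Omitting the boxes that are absent, we find
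\[
B_\bx^{-1}=c_\bx\,\frac{\xi_\bx\,\xi_{\bx_3}}{z_{k(\bx)}\,\xi_{\bx_1}\xi_{\bx_2}}\,(1+O(z))=c_\bx\,\frac{\eta_\bx\,\eta_{\bx_3}}{\eta_{\bx_1}\eta_{\bx_2}}\,(1+O(z)),\qquad c_\bx\in R_0^\times .
\]
The matrix of exponents is unitriangular, so $A=R_0[B^{\pm1}][[z]]$. Setting all $B_\bx=1$ therefore defines a point with $\eta_\bx\in R^\times$, which we call $x(b)$. Moreover,
\[
\det M\cdot\prod\xi_\bx=\det\bigl(\partial\log B^{-1}/\partial\log\eta\bigr)=1+O(z).
\]
Since also $x^0_\bx\ne\alpha_j$, this gives regularity and the last assertion.

The form $B^d\bigwedge d\log B^{-1}_\bx$ is exact for $d\ne0$. For $d=0$ it differs from $\bigwedge d\log\eta_\bx$ by an exact form. So its residue is $\delta_{d,0}$, which is Jacobi's change of variables formula. The residue in Proposition \ref{residue} is therefore the coefficient of $B^{-d}$ in $\Psi$. The sum over all $d$ converges $z$-adically to the value of $\Psi$ at $B=1$.
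\end{proof}

\subsection{Leading terms}

The \emph{leading term} of a monomial times a unit of $R$ is obtained by replacing the unit by its constant term in $\mathbf k$. Set
\[
\alpha'_j=\alpha_j-s_j\ep,\qquad h_{kj}=\sum_{i\le k}(1-2b_{ij}).
\]
To each triple $(i,j,j')$ with $j<j'$, $b_{ij}=0$ and $b_{ij'}=1$ we attach the linear form
\begin{equation}\label{yform}
y=\alpha'_{j'}-\alpha'_j+(h_{ij'}-h_{ij}+1)\ep.
\end{equation}
Let $Y$ be the sum of these forms. We define a quadratic form in $\alpha,\zeta,\ep$ and a derivation by
\[
\Phi=\sum_i\zeta_i(\bar x^0_i-\bar x^0_{i-1})-\ep Y,\qquad\partial=\sum_j\mu_j\frac{\partial}{\partial\alpha_j}+\sum_i\nu_i\frac{\partial}{\partial\zeta_i}+\ell\frac{\partial}{\partial\ep}.
\]

\begin{lemma}\label{leading}
\leavevmode
\begin{enumerate}
\item The leading term of $Z_b$ is $\pm\exp(\partial\Phi+(g-1)Y)$, with a sign independent of $b$.
\item The coefficient of $\zeta_i\alpha_j$ in $\Phi$ is $b_{ij}-\hat b_{ij}$.
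\item The coefficient of $\ep^2$ in $\Phi$ is the number of submatrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ of $b$ minus the number of submatrices $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$. It changes sign under $b\mapsto b^!$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first compute the tangent weights of $X$ at $b$; compare \cite{FS}. Put
\[
U_k=\sum_je^{\alpha'_j}\,t^{h_{kj}}/(t-t^{-1}),
\]
and define $\hat U_k$ in the same way from $\hat b$. The characters of $\cV_k$ and $\cW_k$ at $b$ are $\hat U_k-U_k$ and $(t+t^{-1})\hat U_k-\hat U_{k-1}-\hat U_{k+1}$. Summation by parts turns \eqref{tangent} into $\mathcal E(U)-\mathcal E(\hat U)$, where
\[
\mathcal E(U)=-\sum_{i=1}^n(tU_i-U_{i-1})(tU_i^\vee-U_{i-1}^\vee)=\sum_{i}\ \sum_{b_{ij}=0,\ b_{ij'}=1}e^{\alpha'_j-\alpha'_{j'}}\,t^{h_{ij}-h_{ij'}}.
\]
Since $s$ is weakly increasing, $\mathcal E(\hat U)$ has no terms with $j<j'$. The symplectic form pairs a weight $\omega$ with $2\ep-\omega$. So the tangent weights are the $\ep\pm y$, with $y$ as in \eqref{yform}.

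The lowest power of $z$ in $Z_b$ comes from the quasimap with all $D_\bx=0$. There, each $y$ contributes
\[
([\ep+y][\ep-y])^{g-1-\ell}\,\bigl([\ep-y]/[\ep+y]\bigr)^{\partial y},
\]
whose leading term is $(-e^y)^{g-1-\ell}(-e^{-\ep})^{\partial y}$. Multiplying by $z^d$ and by the insertion gives the formula in (1). The sign is $(-1)^{(g-1-\ell)\dim X/2+\partial\Theta}$, where
\[
\Theta=Y+\sum_k(r_k+r_{k+1})\bar x^0_k .
\]
We check that $\Theta$, as a form in $\alpha'$ and $\ep$, is independent of $b$ modulo $2$. The coefficient of $\ep$ is odd in each $y$, and is congruent to $k(\bx)+1$ in $x^0_\bx$. This settles the coefficient of $\ep$. Modulo $2$, the number of triples in row $i$ that involve column $j$ is $b_{ij}(j+r_i)+\sum_{j'>j}b_{ij'}$. By \eqref{boxes}, the coefficient of $\alpha'_j$ in $\Theta$ is therefore congruent to
\[
\sum_i\Bigl(b_{ij}(j+r_i)+\sum_{j'>j}b_{ij'}+r_i(b_{ij}-\hat b_{ij})\Bigr).
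\]
Modulo $2$ this depends only on the column sums of $b$, which proves (1).

Part (2) follows from \eqref{boxes}. For (3), let $f_{ij}$ be the number of ones above the entry $(i,j)$ plus the number of zeros below it. Then $h_{ij}-s_j=-f_{ij}-b_{ij}$, so
\[
y=\alpha_{j'}-\alpha_j+(f_{ij}-f_{ij'})\ep.
\]
Thus a $2\times2$ submatrix with rows $(a,a')$ and $(c,c')$ contributes
\[
(1-c)c'(a-a')+(1-a)a'(c'-c)
\]
to the coefficient of $\ep$ in $Y$. This is $1$ for $\left(\begin{smallmatrix}1&0\\0&1\end{smallmatrix}\right)$, it is $-1$ for $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and it is $0$ otherwise.
\end{proof}

\section{The bilinear problem}\label{sec:bilinear}

We now work over an algebraic closure $\K$ of the field generated by $R$ and the monomials. In this section $\alpha,\zeta,\ep$ are constants. The sign $\doteq$ denotes equality up to a factor in $\C^\times$, so the choice of square roots will not matter.

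\subsection{Trigonometric polynomials}

Let $P_d$ be the span of the $e^{cu}$, for $c=-d/2,\,1-d/2,\dots,d/2$. The coefficients of $F\in P_d$ define a volume form $dF$. Suppose that the two extreme coefficients of $F$ are nonzero. Then $F=\lambda\prod_y[u-y]$, and we put
\[
\Delta(F)=\prod_{y<y'}[y-y'],\qquad\rat(F)=\frac{\text{top coefficient}}{\text{bottom coefficient}}=\pm e^{-\sum y}.
\]
We call $F$ \emph{normalized} if $\lambda=1$.

A normalized $N\in P_v$ with simple roots $y$ gives an exact sequence
\begin{equation}\label{division}
0\to P_{d-v}\xrightarrow{\ N\ }P_d\to\K^v\to0,\qquad dG\doteq\Delta(N)^{-1}\,dU\wedge\bigwedge_ydG(y).
\end{equation}
The second formula compares the volume forms of $G\in P_d$ and $U\in P_{d-v}$. It follows from division with remainder and the Vandermonde determinant. In particular,
\begin{equation}\label{roots}
dF\doteq\lambda^{d+1}\Delta(F)\,d\log\lambda\wedge\bigwedge_y dy.
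\end{equation}
On normalized polynomials we use the form $\vol(F)=dF/d\log\lambda$.

Each polynomial below carries an \emph{exponent} $\zeta(F)$, which is additive under products. We set
\[
F^{[a]}(u)=e^{a\zeta(F)/2}F(u+a\ep),\qquad F^\pm=F^{[\pm1]},\qquad F^{\pm\pm}=F^{[\pm2]},
\]
and we define
\[
\Wr(F_1,\dots,F_k)=\det\bigl(F_i^{[2a-k-1]}\bigr)_{i,a=1}^k.
\]
The exponent of this Wronskian is the sum of the exponents of the $F_i$.

Let $Q_k=\prod_{k(\bx)=k}[u-x_\bx]$, with exponent $\zeta_1+\dots+\zeta_k$. We also need the following polynomials of exponent zero:
\[
T_k=\prod_{s_j=k}[u-\alpha_j],\qquad S_k=\prod_{s_j<k}\ \prod_{a=1}^{k-s_j}\bigl[u-\alpha_j+(2a-k+s_j-1)\ep\bigr].
\]
They satisfy
\begin{equation}\label{strings}
S_{k-1}S_{k+1}=S_k^+S_k^-T_k .
\end{equation}
For a root $x$ of $Q_k$, put
\begin{equation}\label{beta}
\rho_x^2=-\frac{Q_k^{++}\,(Q_{k-1}T_k)^-}{Q_k^{--}\,(Q_{k-1}T_k)^+}(x),\qquad\beta_x(F)=\rho_x^{-1}F^+(x)-\rho_xF^-(x).
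\end{equation}
By \eqref{dominant} and the choice of sign in $z_k$, the function $B_\bx$ belonging to this root is
\begin{equation}\label{betheQ}
B_x=\rho_x^2\,Q_{k+1}^-(x)/Q_{k+1}^+(x).
\end{equation}

\subsection{The system and its Jacobian}

The unknowns are polynomials
\[
p_i=\sum_cp_{ic}e^{cu}\in P_{r_i}\quad(1\le i\le n),\qquad q_j=\sum_{c'}q_{jc'}e^{c'u}\in P_{s_j}\quad(1\le j\le m),
\]
taken up to scalars, and the equations are
\begin{equation}\label{bilinear}
E_{ij}=\sum_{c,c'}p_{ic}\,q_{jc'}\,e^{c\alpha_j+c'\zeta_i+2cc'\ep}=0 .
\end{equation}
As $\sum r_i+\sum s_j=nm$, there are as many equations as unknowns. \emph{Passing from $X$ to $X^!$ only exchanges the names $p$ and $q$.} At a normalized solution we define the Jacobian $\mathcal J$ by
\[
\bigwedge_{i,j}dE_{ij}=\mathcal J\,\bigwedge_i\vol(p_i)\wedge\bigwedge_j\vol(q_j).
\]

We give $p_i$ the exponent $\zeta_i$, so that $E_{ij}=\sum_{c'}q_{jc'}\,p_i^{[2c']}(\alpha_j)$, and we write $W_k=\Wr(p_1,\dots,p_k)$. For $k<i$, set
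\[
\kappa_{ki}^\pm=[\zeta_i-\zeta_k\pm(r_i-r_k)\ep],\qquad\kappa_{ki}=\sqrt{\kappa^+_{ki}\kappa^-_{ki}},
\]
\[
\delta_{ki}=\prod_{c=-(r_i-r_k)/2}^{(r_i-r_k)/2}[\zeta_i-\zeta_k+2c\ep],\qquad\Lambda=\prod_{k<i}\delta_{ki}\,\kappa_{ki}^{\,m-r_i-1}.
\]
The mirror quantities are built in the same way from $\alpha$, $s$ and $n$.

\begin{theorem}\label{jacobian}
For every regular solution of the Bethe equations of $X$, there is a normalized solution of \eqref{bilinear} such that $W_k$ is a nonzero multiple of $S_kQ_k$ for all $k$. It satisfies
\begin{align}
\rat(p_i)&=\pm\,\Pi_{\zeta_i}^{-1}\exp\Bigl(-\sum_{j:\,s_j<i}\alpha_j\Bigr)\prod_{k<i}\frac{\kappa^-_{ki}}{\kappa^+_{ki}},\label{ratp}\\
\rat(q_j)&=\pm\,\Pi_{\alpha_j}\exp\Bigl(-\sum_{i\le s_j}\zeta_i\Bigr)\prod_{j'<j}\frac{\kappa^{!-}_{j'j}}{\kappa^{!+}_{j'j}},\label{ratq}\\
\mathcal J^2&\doteq H^2\,\Pi_\ep\,(\Lambda\Lambda^!)^2.\label{jac}
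\end{align}
\end{theorem}

Passing from Bethe roots to Wronskians is a standard construction \cite{MV,KSZ}. To obtain \eqref{jac}, we follow the volume forms through each of its steps. A quotient such as $dF/\bigwedge d\beta_y$ will denote the Poincar\'e residue on the locus where the $\beta_y$ vanish. If the equations depend on a point of a smooth base, the product with a volume form of the base is understood.

\subsection{One Darboux step}

Fix $k<i$, and write
\[
Q=Q_k,\qquad N=Q_{k-1}T_k,\qquad d=v_k+r_i-r_k,\qquad d'=v_{k+1}+r_i-r_{k+1}.
\]
By \eqref{dominant}, $d+v_k=d'+\deg N$. We let the roots of $Q$ and $Q_{k-1}$ vary over a smooth base, near a regular solution. Let $F\in P_d$ and $F'\in P_{d'}$ have exponents $\zeta(Q_{k-1})+\zeta_i$ and $\zeta(Q_k)+\zeta_i$. For a root $y$ of $N$, put
\[
\tau_y(F)=\frac{\Wr(Q,F)(y)}{\sqrt{Q^+(y)Q^-(y)}} .
\]

\begin{lemma}\label{step}
The relation $\Wr(Q,F)=NF'$ is an isomorphism between the scheme defined by $\tau_y(F)=0$ at the roots $y$ of $N$ and the scheme defined by $\beta_x(F')=0$ at the roots $x$ of $Q$. Where these are smooth of the expected dimension,
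\[
\Delta(N)\,\frac{dF}{\bigwedge_yd\tau_y}\doteq\frac{\Delta(Q)}{\delta_{ki}}\,\frac{dF'}{\bigwedge_xd\beta_x}.
\]
\end{lemma}

\begin{proof}
Consider the linear system $\Wr(Q,F)-NF'=0$, with values in $P_{d+v_k}$, and let $\Omega$ be the residue of $dF\wedge dF'$ along it. Put
\[
\vartheta=\prod_y\sqrt{Q^+(y)Q^-(y)}\doteq\prod_x\sqrt{N^+(x)N^-(x)}.
\]
Eliminating $F'$ by \eqref{division} leaves the equations $\tau_y(F)=0$, and gives
\[
\Omega\doteq\frac{\Delta(N)}{\vartheta}\,\frac{dF}{\bigwedge d\tau_y}.
\]

To eliminate $F$ instead, we study the map $F\mapsto G=\Wr(Q,F)=Q^-F^+-Q^+F^-$. For $U\in P_{r_i-r_k}$, it sends $QU$ to $Q^+Q^-(U^+-U^-)$. The operator $U\mapsto U^+-U^-$ is diagonal, with determinant $\delta_{ki}\ne0$. The induced map on the quotients by these subspaces is
\[
G^+(x)=-Q^{++}(x)F(x),\qquad G^-(x)=Q^{--}(x)F(x).
\]
So $F\mapsto G$ is injective, and its image is defined by the vanishing of the
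\[
\psi_x(G)=G^+(x)/Q^{++}(x)+G^-(x)/Q^{--}(x).
\]
Let $\mathfrak a=\prod_{x,x'}[x-x'+2\ep]$. Then
\[
\Delta(Q^+Q^-)\doteq\Delta(Q)^2\,\mathfrak a,\qquad\prod_xQ^{++}(x)Q^{--}(x)\doteq\mathfrak a^2 .
\]
Applying \eqref{division} to $Q$ and to $Q^+Q^-$, we obtain
\[
dG\doteq\delta_{ki}\,\mathfrak a\,\Delta(Q)^{-1}\,dF\wedge\bigwedge_x d\psi_x.
\]
Finally,
\[
\psi_x(NF')\doteq\sqrt{\frac{N^+N^-}{Q^{++}Q^{--}}(x)}\ \beta_x(F'),
\]
and the product of these square roots is $\vartheta/\mathfrak a$. Eliminating $F$ thus leaves the equations $\beta_x(F')=0$, and gives
\[
\Omega\doteq\frac{\Delta(Q)}{\delta_{ki}\,\vartheta}\,\frac{dF'}{\bigwedge d\beta_x}.
\]
Comparing the two expressions for $\Omega$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{jacobian}}

The top coefficient of $W_i$ is the product of those of $p_1,\dots,p_i$ with $\prod_{k<k'\le i}\kappa^+_{kk'}$. The same holds for the bottom coefficient, with $\kappa^-$. So if the $p_k$ are normalized and
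\begin{equation}\label{wronskians}
W_k=c_kS_kQ_k,
\end{equation}
then $c_k\doteq\kappa_1\cdots\kappa_k$, where $\kappa_i=\prod_{k<i}\kappa_{ki}$. Comparing $\rat(W_i)$ with $\rat(W_{i-1})$ gives \eqref{ratp}.

\smallskip
\emph{Elimination of $q_j$.} Let $k=s_j$, and suppose that \eqref{wronskians} holds for this $k$. Put
\[
\gamma_j=\sqrt{W_k^+(\alpha_j)W_k^-(\alpha_j)},
\]
which is nonzero by regularity. The equations $E_{1j}=\dots=E_{kj}=0$ are linear in $q_j$. The vector of their maximal minors has top entry $\pm W_k^-(\alpha_j)$ and bottom entry $\pm W_k^+(\alpha_j)$. So they determine $q_j$ up to a scalar, and $\rat(q_j)=\pm W_k^-(\alpha_j)/W_k^+(\alpha_j)$, which is \eqref{ratq}. By Cramer's rule, the normalized solution satisfies
\begin{equation}\label{cramer}
\frac{\vol(q_j)}{dE_{1j}\wedge\dots\wedge dE_{kj}}\doteq\frac1{\gamma_j},\qquad E_{ij}\doteq\frac{\Wr(p_1,\dots,p_k,p_i)(\alpha_j)}{\gamma_j}\quad(i>k).
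\end{equation}
From now on, the $E_{ij}$ with $i>s_j$ denote these functions of $p$.

\smallskip
\emph{Construction of $p_i$.} Let $\cY_i$ be the formal neighbourhood of the given solution in the locus where the roots of $Q_1,\dots,Q_i$ satisfy the Bethe equations of the vertices $1,\dots,i-1$. It is smooth of dimension $v_i$, because $\det M\ne0$. We show by induction that \eqref{wronskians} identifies $\cY_i$ with a formal neighbourhood in the scheme of normalized $(p_1,\dots,p_i)$ with $E_{i'j}=0$ for $s_j<i'\le i$. For $i=1$, take $p_1=Q_1$.

For the inductive step we work over the base $\cY_{i-1}$, and at first we do not normalize $p_i$. Set $F_1=p_i$, and consider the relations
\begin{equation}\label{chain}
\Wr(Q_k,F_k)=Q_{k-1}T_k\,F_{k+1},\qquad 1\le k<i.
\end{equation}
Jacobi's determinant identity states that
\[
\Wr\bigl(W_k,\Wr(p_1,\dots,p_{k-1},p_i)\bigr)=W_{k-1}\Wr(p_1,\dots,p_k,p_i).
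\]
Together with \eqref{strings}, it shows that the first $k-1$ relations \eqref{chain} imply
\begin{equation}\label{partial}
\Wr(p_1,\dots,p_{k-1},p_i)=c_{k-1}S_kF_k .
\end{equation}
Applying it once more and using \eqref{cramer}, we get for $s_j=k$
\begin{equation}\label{Etau}
E_{ij}\doteq\frac{\sigma_j\,\tau_{\alpha_j}(F_k)}{Q_{k-1}(\alpha_j)},\qquad\sigma_j=\frac{\sqrt{S_k^+S_k^-}}{S_{k-1}}(\alpha_j)\doteq\prod_{j':\,s_{j'}<s_j}\kappa^!_{j'j}.
\end{equation}
At a root $y$ of $Q_{k-1}$ we have $\tau_y\doteq\beta_y$ by \eqref{betheQ}, since the Bethe equations of the vertex $k-1$ hold on $\cY_{i-1}$.

Lemma \ref{step} therefore identifies the following two schemes:
\[
\{\beta_y(F_k)=0\text{ for }Q_{k-1}(y)=0,\ \ E_{ij}=0\text{ for }s_j=k\}
\]
and
\[
\{\beta_x(F_{k+1})=0\text{ for }Q_k(x)=0\}.
\]
We use this for $k=1,\dots,i-1$. It shows that the scheme of those $p_i$ with $E_{ij}=0$ for all $s_j<i$ is isomorphic to the scheme of those $F_i\in P_{v_i}$ with $\beta_y(F_i)=0$ at the roots of $Q_{i-1}$. Write $F_i=\lambda Q_i$. By \eqref{betheQ},
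\begin{equation}\label{lastbeta}
\beta_y(\lambda Q_i)\doteq\lambda\sqrt{Q_i^+(y)Q_i^-(y)}\,\bigl(B_y^{-1/2}-B_y^{1/2}\bigr).
\end{equation}
So these are the Bethe equations of the vertex $i-1$. By \eqref{partial}, we have $W_i=c_{i-1}\lambda S_iQ_i$. Hence the extreme coefficients of $p_i$ are nonzero, and normalizing $p_i$ amounts to fixing $\lambda\doteq\kappa_i$. This completes the induction, and the case $i=n$ gives the required solution.

\smallskip
\emph{The volume forms.} The final scheme is smooth of the expected dimension, so the $E_{ij}$ have independent differentials. All the intermediate schemes are then smooth of the expected dimension too. We have
\[
\Delta(Q_{k-1}T_k)\doteq\Delta(Q_{k-1})\,\Delta(T_k)\prod_{s_j=k}Q_{k-1}(\alpha_j),
\]
and the last factor cancels the denominators in \eqref{Etau}. Lemma \ref{step} becomes
\[
\frac{\Delta(Q_{k-1})\,dF_k}{\bigwedge_yd\beta_y\wedge\bigwedge_{s_j=k}dE_{ij}}\doteq\frac1{\delta_{ki}\,\Sigma_k}\cdot\frac{\Delta(Q_k)\,dF_{k+1}}{\bigwedge_xd\beta_x},\qquad\Sigma_k=\Delta(T_k)\prod_{s_j=k}\sigma_j .
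\]
These identities telescope in $k$. Using \eqref{roots} and \eqref{lastbeta}, we obtain
\[
\frac{\vol(p_i)}{\bigwedge_{s_j<i}dE_{ij}}\doteq\frac{\kappa_i^{\,v_i-v_{i-1}+1}\,\Delta(Q_{i-1})\,\Delta(Q_i)}{\prod_y\sqrt{Q_i^+(y)Q_i^-(y)}\ \prod_{k<i}\delta_{ki}\Sigma_k}\cdot\frac{\bigwedge_xdx}{\bigwedge_yd\log B_y},
\]
where now $x$ runs over the roots of $Q_i$, and $y$ over those of $Q_{i-1}$.

We multiply these identities for all $i$, and include the first formula of \eqref{cramer} for all $j$. This gives
\[
\mathcal J\doteq\frac{\det M\prod_{\text{arrow weights}}\sqrt{[\omega]}}{\prod_k\Delta(Q_k)^2}\cdot\Lambda_\zeta\,\Lambda_\alpha,
\]
where
\[
\Lambda_\zeta=\prod_{k<i}\delta_{ki}\ \prod_jc_{s_j}\ \prod_i\kappa_i^{\,v_{i-1}-v_i-1},\qquad\Lambda_\alpha=\prod_k\Sigma_k^{\,n-k}\ \prod_j\sqrt{S^+_{s_j}S^-_{s_j}}\,(\alpha_j).
\]
By the definitions of $H$ and $\Pi_\ep$, the square of the fraction is $\pm H^2\Pi_\ep$.

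Since $v_i-v_{i-1}=r_i-\#\{j\mid s_j<i\}$, the exponent of $\kappa_i$ in $\Lambda_\zeta$ is $m-r_i-1$. Hence $\Lambda_\zeta\doteq\Lambda$.

In $\Lambda_\alpha$, a pair $j'<j$ with $s_{j'}<s_j$ contributes $(\kappa^!_{j'j})^{n-s_j}$ to the first product and $\delta^!_{j'j}/\kappa^!_{j'j}$ to the second. A pair with $s_{j'}=s_j$ contributes $[\alpha_j-\alpha_{j'}]^{n-s_j}$, and for such a pair $\delta^!_{j'j}\doteq\kappa^!_{j'j}\doteq[\alpha_j-\alpha_{j'}]$. Hence $\Lambda_\alpha\doteq\Lambda^!$, and \eqref{jac} follows.\qed

\section{The mirror map}\label{sec:mirror}

\subsection{Matching the Bethe roots}

\begin{proposition}\label{matching}
The solutions $x(b)$, $b\in\fB$, give all the isolated solutions of \eqref{bilinear}, each exactly once. Evaluating at $x(b)$ and at $x^!(b^!)$, we have
\begin{gather}
\Pi_{\alpha_j}\Pi^!_{\alpha_j}=\pm\exp\Bigl(\sum_iK_{ij}\zeta_i\Bigr),\qquad\Pi_{\zeta_i}\Pi^!_{\zeta_i}=\pm\exp\Bigl(\sum_jK_{ij}\alpha_j\Bigr),\label{flux}\\
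\Pi_\ep\Pi^!_\ep=\pm1,\qquad H^!\doteq H\,\Pi_\ep .\label{handle}
\end{gather}
\end{proposition}

\begin{proof}
By Theorems \ref{bethe} and \ref{jacobian}, each $b$ gives a solution of \eqref{bilinear} with $\mathcal J\ne0$. These solutions are distinct, because $p$ determines the $Q_k$, and the $Q_k$ determine $x^0$.

The $E_{ij}$ are sections of globally generated line bundles on $\prod\mathbb P^{r_i}\times\prod\mathbb P^{s_j}$. So the number of their isolated common zeros is at most the product of the first Chern classes \cite[\S12.2]{Fu}. This product is the coefficient of $\prod_ia_i^{r_i}\prod_j{a'_j}^{s_j}$ in $\prod_{i,j}(a_i+a'_j)$, which is $\#\fB$. This proves the first assertion.

The same argument applies to $X^!$. Hence, for each $b$, there is a unique $b'\in\fB^!$ that gives the same solution $(p,q)$. We evaluate the mirror quantities at $x^!(b')$. Comparing \eqref{ratq} with the mirror of \eqref{ratp} gives the first identity in \eqref{flux}, and the second follows by symmetry.

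By Lemma \ref{leading}(1), the leading term of $\Pi_y$ is $\pm e^{\partial\Phi/\partial y}$ for $y=\alpha_j,\zeta_i,\ep$. We compare the exponents of $e^{\zeta_i}$ in the first identity of \eqref{flux}, using Lemma \ref{leading}(2):
\[
(b_{ij}-\mathbf 1_{i>s_j})+(b'_{ji}-\mathbf 1_{j>r_i})=K_{ij}.
\]
This says that $b'=b^!$.

Next we let the parameters vary; the derivations in $\alpha,\zeta,\ep$ extend to $\K$. With the $x_\bx$ as independent variables, we have
\[
\sum_{y=x_\bx,\alpha_j,\ep}d\log\Pi_y\wedge dy=-\sum_{\omega\ne0}a_\omega\,d\log[\omega]\wedge d\omega=0 .
\]
At $x(b)$ we have $\Pi_{x_\bx}=z_{k(\bx)}^{-1}$, so the terms with $y=x_\bx$ add up to $\sum_id\log\Pi_{\zeta_i}\wedge d\zeta_i$. Therefore, along $x(b)$,
\[
\frac{\partial\log\Pi_\ep}{\partial y}=\frac{\partial\log\Pi_y}{\partial\ep}\qquad\text{for }y=\alpha_j,\zeta_i,
\]
and the same holds for $X^!$. The right sides of \eqref{flux} do not involve $\ep$. So $\Pi_\ep\Pi^!_\ep$ is independent of $\alpha$ and $\zeta$, and hence equals the coefficient in $\mathbf k$ of its leading term. By Lemma \ref{leading}(3), the powers of $t$ in this coefficient cancel. This proves the first identity in \eqref{handle}.

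Finally, both $\mathcal J$ and $\Lambda\Lambda^!$ are the same for $X$ and $X^!$, up to a complex constant. So \eqref{jac} gives $H^2\Pi_\ep\doteq(H^!)^2\Pi^!_\ep$, and the second identity in \eqref{handle} follows from the first.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Insert \eqref{flux} and \eqref{handle} in the formula $Z_b=\Psi(x(b))$ of Theorem \ref{bethe}, and in its mirror. Since
\[
(H^!)^{g-1}(\Pi^!_\ep)^{g-1-\ell}\doteq H^{g-1}\Pi_\ep^{\ell},
\]
the two sides of \eqref{mirror} agree up to a factor in $\C^\times$. By Lemma \ref{leading}(1), the leading term of each side is a monomial times a power of $t$ times a sign that does not depend on $b$. The factor is therefore the quotient of these two signs. This proves \eqref{mirror}, and summing over $b$ gives the identity for $Z$.

It remains to prove rationality. The system \eqref{bilinear} is defined over
\[
\K_0=\C(e^{\alpha_j/2},e^{\zeta_i/2},e^{\ep/2}).
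\]
So its isolated solutions are algebraic over $\K_0$ and are permuted by the Galois group. The function $\Psi$ is rational in the $e^{x_\bx}$ and symmetric in the roots of each $Q_k$. By \eqref{wronskians}, it is thus a rational function of $p$ over $\K_0$. By Proposition \ref{matching}, $Z$ is the sum of its values at all the isolated solutions. Hence $Z\in\K_0$, and likewise $Z^!\in\K_0$.\qed

\begin{remark}\label{conventions}
By Theorem \ref{jacobian} and Proposition \ref{matching}, the $x(b)$ are all the regular solutions of the Bethe equations, up to permutations of the roots at each vertex. The substitution $(\zeta,\ep)\mapsto(-\zeta,-\ep)$ inverts each $B_\bx$ and preserves $H$ and $\Pi_\ep$. It therefore preserves the rational function $Z(\ell,0,0)$. So the mirror map can also be written with $t\mapsto t^{-1}$, as in \cite{BFK}, provided that the degree-counting variables on one side are inverted.
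\end{remark}

\end{document}
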